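\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}

\begin{document}
\title{On the existence of orthogonal and symplectic Pfaffian point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion of Macchi--Soshnikov type under which a Pfaffian kernel of derived form defines a point process. It rests on a positivity theorem: the Pfaffians $\Pf[N(p_i,p_j)/(x_j-x_i)]$ of a symmetric kernel $N$ with zero diagonal are all non-negative exactly when $N$ is non-negative and has at most one positive square. We deduce that Wiener--Hopf and Hankel composition kernels define point processes, in the symplectic and in the orthogonal class, under explicit monotonicity conditions on their symbol. In particular, a linear combination of symplectic sine kernels with non-zero total weight is a correlation kernel if and only if the weights are non-negative with sum at most one, and the fractional Airy functions of index $1<\alpha\leq 3$ generate edge processes in both classes.
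\end{abstract}

\maketitle

\section{Introduction}

The theorem of Macchi \cite{Mac} and Soshnikov \cite{Sos} says that a Hermitian, locally trace class kernel $K$ defines a determinantal point process if and only if $K^2\leq K$. One can therefore write down a kernel and read off whether its Fredholm determinants are probabilities. For Pfaffian kernels of the kind met in the Gaussian orthogonal and symplectic ensembles no such test has been available. Their positivity has been inferred, case by case, from a matrix model, a random function or a particle system that produces them.

In this paper we give a test that needs no model. Its source is the identity
\begin{equation}\label{vir}
\sum_{i,j}(x_j-x_i)M_{ij}v_iv_j=-2\sum_ix_iv_i(Mv)_i,
\end{equation}
valid for any real skew-symmetric matrix $M$. By \eqref{vir}, the quadratic form with matrix $(x_j-x_i)M_{ij}$ vanishes on $\ker M$. If that form is negative definite on a hyperplane, then $\dim\ker M\leq1$. For $M$ of even size the dimension is even, so $\Pf M\neq0$. Thus Lorentzian signature controls the sign of Pfaffians, much as positive definiteness controls the sign of determinants.

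\begin{rem}
Kargin \cite{Kar} asked which Pfaffian kernels define point processes, and FitzGerald, Tribe and Zaboronski \cite[Section 1]{FTZ} point to the lack of a Pfaffian analogue of Soshnikov's theorem. The sufficient conditions in \cite{Mat}, \cite[Theorem 1.3]{Kar} and \cite{Ko} start from self-adjoint operators. As noted in \cite{Kar}, the kernels of the circular orthogonal and symplectic ensembles already fall outside \cite[Theorem 1.3]{Kar}. Our starting point is the work of Bothner and Jaconelli \cite{BJ}, who analyse, following \cite{FTZ,Kra}, the Fredholm Pfaffians of general Wiener--Hopf and Hankel composition kernels. Theorems \ref{thmWH} and \ref{thmH} below show that infinite-dimensional families of these are gap probabilities. We do not classify all Pfaffian correlation kernels; see Section \ref{seclast}.
\end{rem}

We now fix the setting. Let $\Delta\subset\R$ be an open interval and let $B\in C^2(\Delta\times\Delta)$ be real with $B(x,y)=-B(y,x)$. The \emph{symplectic} and \emph{orthogonal derived kernels} of $B$ are
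\begin{equation}\label{K}
K_4(x,y):=\begin{bmatrix}B&\partial_yB\\ \partial_xB&\partial_x\partial_yB\end{bmatrix}(x,y),\qquad
K_1(x,y):=K_4(x,y)-\frac12\begin{bmatrix}\Sigma(x,y)&0\\0&0\end{bmatrix},
\end{equation}
where $\Sigma(x,y):=\sgn(y-x)$. These have the same Pfaffians as the kernels in \cite{BJ}, in whose notation $H=-B$ and the main kernel is $S=-\partial_xB$.

\begin{definition}
For $\beta\in\{1,4\}$, we call $B$ \emph{$\beta$-admissible} if there is a simple point process on $\Delta$ with correlation functions
\begin{equation}\label{rho}
\rho_n(x_1,\ldots,x_n)=\Pf\big[K_\beta(x_i,x_j)\big]_{i,j=1}^n,\qquad n\geq1.
\end{equation}
\end{definition}

Hadamard's inequality gives $|\rho_n|\leq C^nn^{n/2}$ on compact sets. Hence the process is unique if it exists, and the Fredholm Pfaffian
\[
\pf(J-K_\beta)_I:=\sum_{n\geq0}\frac{(-1)^n}{n!}\int_{I^n}\rho_n,\qquad \rho_0:=1,
\]
is then the probability that the compact interval $I\subset\Delta$ contains no point. Throughout, test functions and measures are real. For a kernel $B$ we write $(Bv)(x)=\int B(x,y)v(\d y)$ and $B(u,v)=\langle u,Bv\rangle$.

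\section{Main objectives and first results}

We look for conditions on $B$ that imply admissibility and involve only a quadratic form, in place of the infinitely many inequalities behind \eqref{rho}. Call a real symmetric kernel $N$ on a set $\Omega$ \emph{Lorentzian} if every matrix $[N(p_i,p_j)]$, with $p_i\in\Omega$, has at most one positive eigenvalue. The basic fact is the following.

\begin{theo}\label{thmP}
Let $N$ be a real symmetric kernel on a set $\Omega$ with $N(p,p)=0$ for all $p$. Then
\begin{equation}\label{pos}
\Pf\left[\frac{N(p_i,p_j)}{x_j-x_i}\right]_{1\leq i<j\leq 2n}\geq0
\end{equation}
for all $n$, all $p_1,\ldots,p_{2n}\in\Omega$, not necessarily distinct, and all real $x_1<\ldots<x_{2n}$, if and only if $N$ is non-negative and Lorentzian.
\end{theo}

For example, $N$ may be the squared distance in a Hilbert space.

\begin{rem}
Other sources of non-negative Pfaffians are planar networks \cite{St}, total positivity in the orthogonal Grassmannian \cite{BCE}, and the convex decreasing difference kernels of Johnson \cite{J}. For some $N$ of rank at most four, the Pfaffian in \eqref{pos} factors into determinants, cf. \cite{IOTZ}. Our use of \eqref{vir} is modelled on the virial theorem and on the inertia theory of Lyapunov equations \cite{OS}. We have not found Theorem \ref{thmP} in the literature.
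\end{rem}

\subsection*{The symplectic derived class}
Here the inequality $K^2\leq K$ has a direct counterpart, again quadratic in the kernel.

\begin{theo}\label{thmS}
Suppose that, for every compact interval $I\subset\Delta$, the kernel
\begin{equation}\label{NI}
N_I(x,y):=(y-x)B(x,y)+2\int_IB(z,x)B(z,y)\,\d z
\end{equation}
is Lorentzian on $I$. Then $B$ is $4$-admissible.
\end{theo}

\begin{rem}\label{remens}
Every $n$-point invariant ensemble with $\beta=4$ and a smooth positive weight $\varpi$ satisfies this hypothesis. By \cite{TW2}, its $B$ is the reproducing kernel of $\mathcal V=\{\sqrt\varpi\,p:\deg p<2n\}$ for the form $\int_\Delta(fg'-f'g)$. This means that $f=Bv$ lies in $\mathcal V$ and $\langle v,g\rangle=\int_\Delta(fg'-f'g)$ for $g\in\mathcal V$. On the hyperplane of those $v$ for which $xf\in\mathcal V$, we get $\langle v,xf\rangle=\int_\Delta f^2$, so $N_I(v,v)\leq N_\Delta(v,v)=0$ by \eqref{vir}. The invariant ensembles are thus a case of equality, as projections are in $K^2\leq K$.
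\end{rem}

\subsection*{The orthogonal derived class}
Here we start from a finite system. For a finite configuration, let the \emph{spin} $\sigma(x)$ be $+1$ or $-1$ according as the number of points to the right of $x$ is even or odd.

\begin{prop}\label{propO}
Let $A$ be a continuous skew-symmetric kernel on a compact interval $\Lambda$ such that $(y-x)A(x,y)$ is non-negative and Lorentzian. Then the weights $\Pf[A(x_i,x_j)]\,\d x_1\cdots\d x_{2n}$ on $x_1<\ldots<x_{2n}$, $n\geq0$, define after normalisation a point process on $\Lambda$. With $F(x,y):=\Sigma(x,y)\,\E[\sigma(x)\sigma(y)]$, we have
\begin{equation}\label{spin}
\E\big[\sigma(y_1)\cdots\sigma(y_{2m})\big]=\Pf\big[F(y_i,y_j)\big],\qquad y_1<\ldots<y_{2m},
\end{equation}
and, for every $h\in C^1$ supported in the interior of $\Lambda$,
\begin{equation}\label{SD}
\int_\Lambda F(x,y)\Big(\frac12h'+Ah\Big)(x)\,\d x=h(y).
\end{equation}
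\end{prop}

The kernels $K_1$ arise in the infinite volume limit, with $F=\Sigma-2B$. We shall identify this limit for the two types of kernels considered next.

\begin{rem}
The new content of Proposition \ref{propO} is the positivity of the weights. Its algebraic part belongs to the theory of Pfaffian $L$-ensembles \cite{BR}. The passage from spin correlations to kernels of the form $K_1$ is taken from Tribe and Zaboronski \cite{TZ}.
\end{rem}

\section{Wiener--Hopf type and second results}

For an even function $w$ on $\R$, put
\begin{equation}\label{Ww}
W_w(x,y):=\frac1\pi\int_0^\infty w(k)\,\frac{\sin k(y-x)}{k}\,\d k .
\end{equation}
The Wiener--Hopf kernels of \cite[Section 4]{BJ} are given by $B=\frac12W_w$ for $\beta=4$ and by $B=W_w$ for $\beta=1$. A \emph{symbol} is an even measurable $w:\R\to[0,1]$. For $\kappa\in\R$, let $\cC_\kappa$ be the set of symbols for which
\begin{equation}\label{Ck}
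(0,\infty)\ni k\mapsto k^{\kappa}\Big(\frac1{w(k)}-1\Big)\in[0,\infty]\quad\textnormal{is non-decreasing}.
\end{equation}
For smooth $w$ this says $kw'\leq\kappa\,w(1-w)$. The classes grow with $\kappa$, and $\cC_0$ consists of all symbols that are non-increasing in $|k|$. The class $\cC_{-1}$ contains every log-concave symbol with $w(0)=1$, because $1/w$ is then convex.

\begin{theo}\label{thmWH}
Let $w$ be a symbol with $(1+|k|)w\in L^1(\R)$.
\begin{enumerate}
\item If $w\in\cC_1$, then $\frac12W_w$ is $4$-admissible on $\R$.
\item If $w\in\cC_{-1}$, then $W_w$ is $1$-admissible on $\R$.
\end{enumerate}
Both indices are optimal: \textnormal{(1)} fails for $\cC_\kappa$ with any $\kappa>1$, and \textnormal{(2)} fails for $\cC_\kappa$ with any $\kappa>-1$.
\end{theo}

The choice $w=\mathbf 1_{[-k_0,k_0]}$ gives the sine processes of the two Gaussian ensembles. For linear combinations of the symplectic ones we have an exact answer.

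\begin{theo}\label{thmiff}
Let $w=\sum_{j=1}^mc_j\mathbf 1_{[-k_j,k_j]}$, with $0<k_1<\ldots<k_m$ and real $c_j$ whose sum is not zero. Then $\frac12W_w$ is $4$-admissible on $\R$ if and only if
\[
c_1,\ldots,c_m\geq0\qquad\textnormal{and}\qquad c_1+\ldots+c_m\leq1 .
\]
\end{theo}

In particular the determinantal condition $0\leq w\leq1$ does not suffice. The indicator function of $\{|k|\leq1\}\cup\{2\leq|k|\leq3\}$ gives no symplectic process.

\begin{rem}
Some symbols in $\cC_{-1}$ were known from models. Gaussians arise from the real eigenvalues of the real Ginibre ensemble \cite{FN,BS} and from annihilating Brownian motions \cite{TZ}. The hyperbolic secant arises from the real zeros of the Gaussian power series \cite{MS,FTZ}. For $w=(1-|k|)_+$, or $w=\e^{-|k|^\alpha}$ with general $\alpha\geq1$, we know of no model. Part (1) applies to the Fermi factor $w=(1+\e^{(k^2-\mu)/T})^{-1}$, and the symplectic Akhiezer--Kac expansion of \cite{BJ} becomes a large gap asymptotic for each symbol in $\cC_1$ that meets its hypotheses.
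\end{rem}

\section{Hankel composition type and third results}

For a function $\psi$ that decays at $+\infty$ together with $\psi'$, put
\begin{equation}\label{Wpsi}
W[\psi](x,y):=\frac12\int_0^\infty\big(\psi'(x+u)\psi(y+u)-\psi(x+u)\psi'(y+u)\big)\,\d u.
\end{equation}
Given $\phi$, let $\Phi(x):=\int_x^\infty\phi$ and $Q(x,y):=\int_0^\infty\phi(x+u)\phi(y+u)\,\d u$. Integration by parts gives
\begin{equation}\label{dW}
-\partial_xW[\Phi](x,y)=Q(x,y)-\tfrac12\phi(x)\Phi(y),
\end{equation}
so the Hankel composition kernels of \cite[Section 3]{BJ} are those derived from
\begin{equation}\label{BH}
B_4(x,y):=\tfrac12W[\Phi](x,y),\qquad B_1(x,y):=W[\Phi](x,y)+\tfrac12\big(\Phi(x)-\Phi(y)\big).
\end{equation}
We attach a function $\phi$ to a symbol through its outer function. Let $w\in\cC_0$, $c\geq0$ and $\gamma\in\R$, assume
\begin{equation}\label{logint}
\int_0^\infty\frac{|\ln w(k)|}{1+k^4}\,\d k<\infty,
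\end{equation}
and define, for $\Re z>0$,
\begin{equation}\label{r}
r(z):=\exp\left\{cz^3+\gamma z+\frac1\pi\int_0^\infty\Big(\frac z{z^2+k^2}-\frac z{1+k^2}\Big)\ln w(k)\,\d k\right\}.
\end{equation}
The boundary values satisfy $|r(\im k)|^2=w(k)$ almost everywhere.

\begin{theo}\label{thmH}
With $r$ as in \eqref{r}, suppose that $c>0$ or that $w$ decays faster than every power. Then
\begin{equation}\label{phi}
\phi(x):=\frac1{2\pi\im}\int_{1+\im\R}r(z)\e^{-xz}\,\d z
\end{equation}
is real and smooth, all its derivatives are $\mathcal O(\e^{-x})$, and $B_4$ in \eqref{BH} is $4$-admissible on $\R$. If moreover $w\in\cC_{-1}$, then $B_1$ is $1$-admissible on $\R$.
\end{theo}

These processes have finitely many points in each half-line $(t,\infty)$, and $\pf(J-K_\beta)_{(t,\infty)}$ is the probability that no point exceeds $t$.

\begin{cor}\label{corA}
For every $\alpha\in(1,3]$, the function
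\[
\phi_\alpha(x):=\frac1{2\pi\im}\int_{1+\im\R}\exp\Big(\frac{z^\alpha}\alpha-xz\Big)\d z
\]
generates through \eqref{BH} a symplectic and an orthogonal Pfaffian point process.
\end{cor}

\begin{rem}
The function $\phi_3$ is the Airy function and gives the edge processes of Tracy and Widom \cite{TW}. The Gaussian $\phi_2$ gives, for $\beta=1$, the edge process of the real eigenvalues in the real Ginibre ensemble \cite{FN,BS}. For $1<\alpha<2$, $\phi_\alpha$ is a spectrally negative stable density. The processes with $\alpha\notin\{2,3\}$ appear to be new. The interpolation of Akemann and Phillips \cite{AP} is a different one, and corresponds to Gaussian $w$ and $c>0$ in \eqref{r}.
\end{rem}

The rest of the paper is organised as follows. Section \ref{secP} proves Theorem \ref{thmP}. Section \ref{secS} proves Theorem \ref{thmS} and Proposition \ref{propO}. We treat Hankel composition kernels in Section \ref{secH} and Wiener--Hopf kernels afterwards, in Section \ref{secWH}, because the orthogonal Wiener--Hopf processes are obtained as bulk limits of Hankel ones. Section \ref{seclast} comments on necessity, and Appendix \ref{app} contains an approximation lemma.

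\section{Proof of Theorem \ref{thmP}}\label{secP}

\subsection*{Sufficiency}
Let $[N_{ij}]$ be a real symmetric matrix with zero diagonal and at most one positive eigenvalue. By the spectral theorem $N_{ij}=s_is_j-u_i\cdot u_j$, with real $s_i$ and Euclidean vectors $u_i$. The zero diagonal forces $u_i=s_ie_i$ with unit vectors $e_i$. Hence, with $\lambda_i=s_i/\sqrt2$,
\begin{equation}\label{rep}
N_{ij}=\lambda_i\lambda_j|e_i-e_j|^2 .
\end{equation}
If all $N_{ij}\geq0$, we may replace $\lambda_i$ by $|\lambda_i|$. The $\lambda_i$ contribute the factor $\prod\lambda_i$ to the Pfaffian, so sufficiency follows from the next lemma.

\begin{lem}\label{lemP}
For Euclidean vectors $e_1,\ldots,e_{2n}$ and $x_1<\ldots<x_{2n}$, we have $\Pf\big[|e_i-e_j|^2/(x_j-x_i)\big]\geq0$.
\end{lem}

\begin{proof}
For $t>0$, let $M(t)$ be the skew-symmetric matrix with entries $|e_i-e_j|^2/(x_j-x_i)+t$ above the diagonal. If $M(t)$ is singular, its kernel has dimension at least two, and so contains some $v\neq0$ with $\sum v_i=0$. By \eqref{vir},
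\[
0=\sum_{i,j}\big(|e_i-e_j|^2+t|x_i-x_j|\big)v_iv_j=-2\Big|\sum_iv_ie_i\Big|^2-2t\int_\R\Big(\sum_{x_i<x}v_i\Big)^2\d x<0,
\]
a contradiction. Thus the polynomial $\Pf M(t)$ has no zero in $(0,\infty)$. Its leading coefficient is $\Pf[\sgn(j-i)]=1$, so $\Pf M(0)\geq0$.
\end{proof}

\subsection*{Necessity}
The case $n=1$ of \eqref{pos} gives $N\geq0$. For the Lorentzian property we may take $\Omega$ finite. Let $\mathcal E$ be the quotient of $\R^\Omega$ by the radical of $N$, with its non-degenerate form $\langle\cdot,\cdot\rangle$. The image $C_0$ of $\Omega$ is a set of null vectors that spans $\mathcal E$. Call a set of null vectors \emph{good} if \eqref{pos} holds on it, with $\langle\cdot,\cdot\rangle$ in place of $N$. Then $C_0$ is good, and positive rescaling of vectors preserves goodness.

\emph{Step 1.} Let $C$ be good and let $p,q\in C$ with $\langle p,q\rangle>0$; we may assume $\langle p,q\rangle=1$. Let $g_\lambda$ be the isometry with $g_\lambda p=\lambda p$ and $g_\lambda q=q/\lambda$ that fixes $\{p,q\}^\perp$. We claim that $C\cup g_\lambda C$ is good for $\lambda>0$.

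Take null vectors $u_j$ at positions $x_j$. Insert $p,q$ at positions $s<s'$ with no $x_j$ in $[s,s']$, and let $M$ be the resulting matrix in \eqref{pos}. Then $\Pf M=(s'-s)^{-1}\Pf\widetilde M$, with the Schur complement
\[
\widetilde M_{jl}=M_{jl}-(s'-s)\big(M_{sj}M_{s'l}-M_{sl}M_{s'j}\big).
\]
Put $\lambda_j:=(x_j-s)/(x_j-s')$. Since $\lambda_l/\lambda_j-1=(x_l-x_j)(s-s')/\big((x_j-s)(x_l-s')\big)$, we find
\[
(x_l-x_j)\widetilde M_{jl}=\langle u_j,u_l\rangle+\langle p,u_j\rangle\langle q,u_l\rangle\Big(\frac{\lambda_l}{\lambda_j}-1\Big)+\langle q,u_j\rangle\langle p,u_l\rangle\Big(\frac{\lambda_j}{\lambda_l}-1\Big)=\langle g_{\lambda_j}u_j,g_{\lambda_l}u_l\rangle .
\]
Fix $i$ and let $s,s'\to x_i$ with $\lambda_i=\lambda$, from the left if $\lambda>1$ and from the right if $\lambda<1$. Then $\lambda_j\to1$ for $j\neq i$. So \eqref{pos} for the tuples enlarged by $p,q$ implies \eqref{pos} for the tuple in which $u_i$ is replaced by $g_\lambda u_i$. The claim follows by induction on the number of entries outside $C$.

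\emph{Step 2.} If $p,q\in C_0$ and $\langle p,q\rangle=0$, then $p$ and $q$ are linearly dependent. Indeed, apply \eqref{pos} to $(p,q,p',q')$ and let $x_2\downarrow x_1$. This gives $\langle p,q'\rangle\langle q,p'\rangle\geq\langle p,p'\rangle\langle q,q'\rangle$ for all $p',q'\in C_0$. Exchanging $p'$ and $q'$ gives equality, and $C_0$ spans $\mathcal E$.

\emph{Step 3.} The group $\{g_\lambda\}$ is generated by a multiple of $u\mapsto\langle q,u\rangle p-\langle p,u\rangle q$. By Step 2, these operators, for $p,q\in C_0$ with $\langle p,q\rangle>0$, span $\mathfrak{so}(\mathcal E)$. The corresponding groups therefore generate the identity component of $\mathrm{SO}(\mathcal E)$. By repeated use of Step 1, $C_0\cup gC_0$ is good for each $g$ in that component. Suppose that $\mathcal E$ contains a positive definite plane. Let $g$ be the rotation by $\pi$ in it, and choose $p\in C_0$ whose projection $p^*$ to the plane is not zero. Then $\langle p,gp\rangle=-2\langle p^*,p^*\rangle<0$, which contradicts \eqref{pos} for $n=1$. So $N$ is Lorentzian.\qed

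\section{Proof of Theorem \ref{thmS} and Proposition \ref{propO}}\label{secS}

\subsection*{The symplectic derived class}
Fix a compact interval $I\subset\Delta$ and consider the entire functions of $t$
\begin{equation}\label{jan}
j_n(t;x):=\sum_{m\geq0}\frac{(-t)^m}{m!}\int_{I^m}\rho_{n+m}(x,y)\,\d y,\qquad x\in I^n,\ n\geq0.
\end{equation}
At $t=1$ these are the would-be Janossy densities on $I$, and we must show that they are non-negative. They are Pfaffians of a resolvent kernel, cf. \cite{Sos2}. The work lies in showing that the resolvent exists and is again Lorentzian.

For $f,g\in C^1(I)$ put $\omega(f,g):=\int_I(fg'-f'g)$. Integration by parts shows that $\omega(f,g)=\langle\nu_f,g\rangle$ for a finite measure $\nu_f$ on $I$. With $B^y:=B(\cdot,y)$, define
\[
(Tf)(x):=\omega(B^x,f)=(B\nu_f)(x).
\]
The operator $T$ maps $C^1(I)$ boundedly to $C^2(I)$, so it is compact on $C^1(I)$. Also $\omega(Tf,g)=B(\nu_f,\nu_g)=\omega(f,Tg)$. Set
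\begin{equation}\label{Bt}
B_t(x,y):=\big((1-tT)^{-1}B^y\big)(x)=B(x,y)+t\,\omega\big(B^x,(1-tT)^{-1}B^y\big).
\end{equation}
This kernel is meromorphic in $t$. Where the resolvent exists, it is skew-symmetric, its derivatives $\partial_x,\partial_y,\partial_x\partial_y$ are continuous, and
\begin{equation}\label{ric}
\partial_tB_t(x,y)=\omega\big(B^x,(1-tT)^{-2}B^y\big)=\omega\big(B_t(\cdot,x),B_t(\cdot,y)\big).
\end{equation}

\begin{lem}\label{lemT}
For $0\leq t<1$, the operator $1-tT$ is invertible and $(y-x)B_t(x,y)$ is Lorentzian on $I$.
\end{lem}

\begin{proof}
Since $N_I$ is continuous and Lorentzian, it is not positive definite on any two-dimensional space of measures on $I$. Let $v$ be finitely supported in $I$ and suppose that $f=Bv+tTf$. Then $f=B\mu$ with $\mu:=v+t\nu_f$. From \eqref{vir} for measures and $\omega(f,xf)=\int_If^2$ we obtain
\begin{equation}\label{key}
N_I(\mu,\mu)=-2\langle\mu,xf\rangle+2\int_If^2=-2\langle v,xf\rangle+2(1-t)\int_If^2 .
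\end{equation}
Taking $v=0$, we conclude that $\dim\ker(1-tT)\leq1$ for $0<t<1$.

Suppose that the resolvent has a pole at $t_0\in(0,1)$. Because $(1-tT)^{-1}f=f+tB_t\nu_f$, the kernel $B_t$ has a pole there too. Its leading Laurent coefficient $L(x,y)$ is real, skew-symmetric and not identically zero, and each $L(\cdot,y)$ lies in $\ker(1-t_0T)$. If $L(x,y)\neq0$, then $L(\cdot,x)$ and $L(\cdot,y)$ are linearly independent, which is a contradiction.

Finally, take $f=B_tv$ in \eqref{key}. This gives
\[
\iint(y-x)B_t(x,y)\,v(\d x)v(\d y)=-2\langle v,xf\rangle\leq N_I(\mu,\mu),
\]
and $\mu$ depends linearly on $v$. So the left side is not positive definite on any two-dimensional space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
For $0\leq t<1$, let $\rho_n^t$ be given by \eqref{rho} with $\beta=4$ and $B_t$ in place of $B$. For $x_1<\ldots<x_n$ in the interior of $I$, row and column operations give
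\[
\rho_n^t(x)=\lim_{h\downarrow0}h^{-n}\Pf\big[B_t(y_i,y_j)\big],\qquad y=(x_1,x_1+h,\ldots,x_n,x_n+h).
\]
We claim that $\rho_n^t\geq0$. If some $B_t(x_j,\cdot)$ vanishes identically, then $\rho_n^t(x)=0$. Otherwise choose $z_j$ with $B_t(x_j,z_j)\neq0$, and apply \eqref{rep} to $(y-x)B_t(x,y)$ on the set of all $y_i$ and $z_j$. For small $h$, this kernel has the same strict sign at $(x_j,z_j)$ and at $(x_j+h,z_j)$. So the factors $\lambda$ at $x_j$ and $x_j+h$ have positive product, and Lemma \ref{lemP} proves the claim.

Now expand $\rho^t_{n+1}(z,x)$ along the two rows that belong to $z$. The result is $\rho_1^t(z)\rho_n^t(x)$ minus the derivative of $\rho_n^t(x)$, as a function of the kernel $B_t$, in the direction
\[
(x,y)\mapsto B_t(z,x)\,\partial_zB_t(z,y)-\partial_zB_t(z,x)\,B_t(z,y).
\]
Integrating over $z\in I$ and using \eqref{ric}, we get $\partial_t\rho_n^t=\rho_n^t\int_I\rho_1^t-\int_I\rho_{n+1}^t(z,\cdot)\,\d z$. The non-negative functions
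\[
u_n(t;x):=\rho_n^t(x)\exp\Big(-\int_0^t\!\!\int_I\rho_1^s(z)\,\d z\,\d s\Big)
\]
are real-analytic in $t\in[0,1)$ and satisfy $\partial_tu_n=-\int_Iu_{n+1}$ and $u_n(0)=\rho_n$. Their Taylor series at $0$ is therefore \eqref{jan}. Hence $j_n=u_n\geq0$ on $[0,1)$, and $j_n(1;\cdot)\geq0$ by continuity.

Taylor expansion about $t=1$ gives $\rho_n(x)=\sum_m\frac1{m!}\int_{I^m}j_{n+m}(1;x,y)\,\d y$ for all $n\geq0$. So the $j_n(1;\cdot)$ are the Janossy densities of a point process on $I$ with correlation functions $\rho_n$, cf. \cite[Chapter 5]{DV}. By uniqueness, these processes are consistent as $I$ grows, and they define a process on $\Delta$.
\end{proof}

\subsection*{The orthogonal derived class}

\begin{proof}[Proof of Proposition \ref{propO}]
The weights are non-negative by Theorem \ref{thmP}, and their total mass $Z\geq1$ is finite by Hadamard's inequality. For a tuple $Y$ of even length, set
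\[
U(Y):=\sum_{n\geq0}\frac1{(2n)!}\int_{\Lambda^{2n}}\Pf A(X)\,\Pf\Sigma(Y,X)\,\d X,
\]
where $A(X)$ and $\Sigma(Y,X)$ are the matrices of the kernels on the listed points. As $\Pf\Sigma(Y,X)$ is the sign of the permutation that sorts $(Y,X)$, we have $U(Y)=Z\,\E\prod\sigma(y_i)$ for increasing $Y$. Write $Y=(y,Y')$ with $Y'=(y_2,\ldots,y_{2m})$. Expand $\Pf\Sigma(Y,X)$ along the row of $y$. When $y$ is paired with a point of $X$, expand $\Pf A(X)$ along the row of that point. This gives
\begin{equation}\label{rec}
U(\cdot,Y')=\sum_{i=2}^{2m}(-1)^i\,\Sigma(\cdot,y_i)\,U(Y'\setminus y_i)+\Sigma A\,U(\cdot,Y'),
\end{equation}
with operators acting on $\Lambda$. The case $m=1$ reads $F=\Sigma+\Sigma AF$. Hence $\partial_xF=-2\delta(x-y)-2AF$, which is \eqref{SD}.

Next replace $A$ by $tA$. For small $t$ the operator $1-t\Sigma A$ is invertible, and \eqref{rec} becomes $U(y,Y')=\sum_i(-1)^iF(y,y_i)U(Y'\setminus y_i)$. So $Z^{m-1}U(Y)=\Pf[U(y_i,y_j)]$ for small $t$. Both sides are entire in $t$, and $t=1$ gives \eqref{spin}.
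\end{proof}

To take limits, we record positivity in a weak form. Say that a skew-symmetric distribution kernel $B$ on $\R$ has \emph{property} (P) if
\begin{equation}\label{P}
\sum_{\substack{S\subset\{1,\ldots,m\}\\ |S|\ \mathrm{even}}}\Big(\prod_{i\in S}\tau_i\Big)\Pf\big[1-2B(f_i,f_j)\big]_{i<j\in S}\geq0
\end{equation}
for all $m$, all $\tau\in\{\pm1\}^m$, and all probability densities $f_1,\ldots,f_m\in C_c^\infty$ supported in disjoint intervals ordered from left to right. If \eqref{spin} holds with $F=\Sigma-2B$, then the left side of \eqref{P} is $2^{m-1}$ times an average of the probability that $(\sigma(y_i))_i=\pm\tau$, so it is non-negative. Property (P) is preserved by translations and by \emph{weak limits}, by which we mean $B_n(f,g)\to B(f,g)$ for all $f,g\in C_c^\infty$.

\begin{lem}\label{lemspin}
If $B\in C^2(\R^2)$ has property \textnormal{(P)}, then $B$ is $1$-admissible.
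\end{lem}

\begin{proof}
Let the $f_i$ in \eqref{P} tend to point masses. The limits, divided by $2^m$, form a consistent family of probability distributions. Kolmogorov's theorem gives random signs $\sigma(x)$, $x\in\R$, that satisfy \eqref{spin} with $F=\Sigma-2B$ and are therefore continuous in probability. For $y\in h\mathbb Z$ put $\eta_y:=\frac12(1-\sigma(y)\sigma(y+h))\in\{0,1\}$.

Let $y_1<\ldots<y_n$ lie in $h\mathbb Z$. By \eqref{spin}, $\E\prod\eta_{y_j}$ is the Pfaffian of a matrix indexed by $(y_1,y_1+h,\ldots,y_n,y_n+h)$. Its entries above the diagonal equal $B-\frac12$, except at the positions $(2j-1,2j)$, where they equal $B$. For adjacent cells this holds by continuity. Subtracting each odd row and column from the following one gives
\[
\E\big[\eta_{y_1}\cdots\eta_{y_n}\big]=h^n\big(\Pf[K_1(y_i,y_j)]+o(1)\big),\qquad h\downarrow0,
\]
locally uniformly. So the factorial moment measures of the point processes $\sum_y\eta_y\delta_y$ converge vaguely to $\rho_n\,\d x$. These processes are tight and all their local moments are bounded. Any limit point has the correlation functions $\rho_n$, and it is simple because $\rho_2\,\d x$ does not charge the diagonal.
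\end{proof}

\section{Hankel composition type kernels: proof of Theorem \ref{thmH} and Corollary \ref{corA}}\label{secH}

We first treat rational symbols and then pass to the limit. Write $\hat f(z):=\int_\R f(x)\e^{zx}\,\d x$, so that $u\mapsto\int\psi(x+u)f(x)\,\d x$ has transform $\hat\psi(z)\hat f(-z)$. Call a real rational function \emph{outer} if it has no zeros or poles in $\Re z\geq0$.

\begin{lem}\label{lemH}
Let $R$ be outer with $R(z)=\mathcal O(z^{-4})$ at infinity, and let $\psi$ be the function supported in $(-\infty,0]$ with $\hat\psi(z)=R(z)/z$ for $\Re z>0$. Let $v$ be a compactly supported measure with $\langle v,\psi\rangle=0$, and put $V(u):=\langle v,\psi(\cdot+u)\rangle\mathbf 1_{u>0}$. Then
\begin{align}
\iint(y-x)W[\psi](x,y)\,v(\d x)v(\d y)&=\frac1{2\pi}\int_\R\Big(k\frac{\d}{\d k}\ln|R(\im k)|^2-1\Big)|\hat V(\im k)|^2\,\d k,\label{H1}\\
\int_\R\big(W[\psi]v\big)^2\,\d x&=\frac1{2\pi}\int_\R|R(\im k)|^2|\hat V(\im k)|^2\,\d k.\label{H2}
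\end{align}
\end{lem}

\begin{proof}
The function $\psi$ is bounded and $C^3$, and $\psi'$ decays exponentially. The function $V$ is Lipschitz with compact support, since $V(0+)=0$. Integration by parts gives
\begin{equation}\label{Wv}
(W[\psi]v)(x)=\int_0^\infty\psi'(x+u)V(u)\,\d u,
\end{equation}
and \eqref{H2} follows by Plancherel's theorem.

The left side of \eqref{H1} equals $\int_0^\infty(V'Y-VY')=2\int_0^\infty V'Y$, where $Y(u):=\int y\,\psi(y+u)\,v(\d y)$. The transform of $x\psi(x)$ is $\hat\psi\cdot(R'/R-1/z)$. Since $R$ is outer, $R'/R=\hat m$ for an integrable $m$ supported in $(-\infty,0]$. So for $u>0$ only the values of $V$ at positive arguments enter $Y$, and
\[
Y(u)=(m*V)(u)-\int_u^\infty V-uV(u).
\]
The last two terms contribute $-2\int V^2+\int V^2$ to $2\int V'Y$. By Plancherel's theorem, the first contributes
\[
\frac1\pi\int_\R\Re\Big(\im k\frac{R'(\im k)}{R(\im k)}\Big)|\hat V(\im k)|^2\,\d k .
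\]
Adding these gives \eqref{H1}.
\end{proof}

In the next two subsections, $w$ is a rational symbol as provided by Lemma \ref{lemA}. We let $r$ be the outer function with $r(0)>0$ and $|r(\im k)|^2=w(k)$, and define $\phi$ by $\hat\phi=r$. Then $r=\mathcal O(z^{-5})$, the function $\phi$ is supported in $(-\infty,0]$ and decays exponentially, and $\hat\Phi=r/z$.

\subsection*{The symplectic derived class}
Let $w\in\cC_0$. Lemma \ref{lemH} with $\psi=\Phi$ gives, whenever $\langle v,\Phi\rangle=0$,
\[
\iint(y-x)B_4(x,y)\,v(\d x)v(\d y)+2\int_\R(B_4v)^2=\frac1{4\pi}\int_\R\Big(\frac{kw'}{w}-1+w\Big)|\hat V(\im k)|^2\,\d k\leq0 .
\]
Since $\|f\|_2^2=\sup_g\big(2\langle g,f\rangle-\|g\|_2^2\big)$, this inequality for test functions is equivalent to
\begin{equation}\label{Q}
B_4(v,xv)+2B_4(g,v)\leq\int_\R g^2\qquad\textnormal{for all }g,v\in C_c^\infty\textnormal{ with }\langle v,\Phi\rangle=0.
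\end{equation}

\subsection*{The orthogonal derived class}
Now let $w=a/(a+k)$ with $a'<0$, as in Lemma \ref{lemA} for $\kappa=-1$.

\begin{prop}\label{proprat}
The kernels $B_1$ and $W_w$ have property \textnormal{(P)}.
\end{prop}

\begin{proof}
The function $1-w$ is positive on $\R$ except for a double zero at $0$. So $1-r(z)r(-z)=\vartheta(z)\vartheta(-z)$, where $\vartheta(z)/z$ is outer and $\vartheta(\infty)=1$. Let $b$ be the function supported in $(-\infty,0]$ with $\hat b=r/\vartheta$, and put $A:=\frac12W[b]$.

\emph{Step 1: Proposition \ref{propO} applies to $A$.} Use Lemma \ref{lemH} with $R=zr/\vartheta$. Here $|R(\im k)|^2=ka(k)$, so the weight in \eqref{H1} is $ka'/a<0$. Hence $N:=(y-x)A(x,y)$ satisfies $N(v,v)\leq0$ when $\langle v,b\rangle=0$, with strict inequality unless $V=0$. In particular $N$ is Lorentzian.

If $b(x_0)=0$ for some $x_0<0$, then $v=\delta_{x_0}$ would give $0=N(x_0,x_0)<0$, because $b$ is real-analytic and not identically zero on $(-\infty,0)$. So $b$ has constant sign there. The choice $v=b(y)\delta_x-b(x)\delta_y$ now gives $N(x,y)\geq0$ for $x,y<0$. If $x\geq0$ or $y\geq0$, then $N(x,y)=0$.

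Let $F_L$ be the kernel of Proposition \ref{propO} for $\Lambda=[-L,L]$, extended by zero. Since $|F_L|\leq1$, it has a weak-$*$ limit $F\in L^\infty(\R^2)$ along a sequence $L\to\infty$, and $\frac12(\Sigma-F)$ has property (P). We shall show that $F=\Sigma-2B_1$.

\emph{Step 2: an equation for $F$.} Let $h\in C_c^1$ with $\langle h,b\rangle=0$, and put $U(u):=\langle h,b(\cdot+u)\rangle\mathbf 1_{u>0}$. By \eqref{Wv},
\begin{equation}\label{Ah}
(Ah)(x)=\frac12\frac{\d}{\d x}\int_0^\infty b(x+u)U(u)\,\d u,\qquad \|Ah\|_1\leq\frac12\|b'\|_1\|b\|_\infty\|xh\|_1 .
\end{equation}
So \eqref{SD} passes to the limit:
\begin{equation}\label{SD2}
\int_\R F(x,y)\Big(\frac12h'+Ah\Big)(x)\,\d x=h(y)\qquad\textnormal{for almost every }y.
\end{equation}
Both \eqref{Ah} and \eqref{SD2} extend to all $h\in C^1$ with $\langle h,b\rangle=0$ such that $h$ and $h'$ decay exponentially. To see this, cut $h$ off and restore the constraint with a small multiple of a fixed test function.

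\emph{Step 3: choice of $h$.} Let $\nu\in C_c^\infty$ with $\langle\nu,\phi\rangle=0$. Put $\widetilde V(u):=\langle\nu,\phi(\cdot+u)\rangle$ for $u\in\R$, and $V:=\widetilde V\mathbf 1_{u>0}$, which is continuous. Take $h:=\nu-Q\nu$. Then $h$ and $h'$ decay exponentially, and $\widehat{Q\nu}(z)=r(z)\hat V(-z)$. For small $\Re z>0$, the transform of the continuous function $u\mapsto\langle h,b(\cdot+u)\rangle$ is
\[
\frac{r(z)}{\vartheta(z)}\Big(\hat\nu(-z)-r(-z)\hat V(z)\Big)=\frac{(\widetilde V-V)^\wedge(z)}{\vartheta(z)}+\vartheta(-z)\hat V(z).
\]
The first term on the right is the transform of a function that vanishes for $u>0$. The second is the transform of a continuous function that vanishes for $u\leq0$. It follows that $\langle h,b\rangle=0$ and $\hat U(z)=\vartheta(-z)\hat V(z)$. The integral in \eqref{Ah} thus has transform $\hat b(z)\hat U(-z)=r(z)\hat V(-z)$, so it equals $Q\nu$. Hence $\frac12h'+Ah=\frac12\nu'$, and \eqref{SD2} becomes
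\[
\frac12\int_\R F(x,y)\nu'(x)\,\d x=\nu(y)-(Q\nu)(y).
\]
By \eqref{dW} and \eqref{BH}, the kernel $\Sigma-2B_1$ satisfies the same equation. The test functions $\nu'$ that occur are exactly those orthogonal to $1$ and $\Phi$. Since both kernels are skew-symmetric, there is a constant $\lambda$ with
\begin{equation}\label{lam}
F(x,y)=\Sigma(x,y)-2B_1(x,y)+\lambda\big(\Phi(x)-\Phi(y)\big).
\end{equation}

\emph{Step 4: $\lambda=0$.} If the integral \eqref{Wpsi} for $\psi=\Phi$ is extended over all of $\R$, the result vanishes at $x=y$ and has $y$-derivative $\int_\R\phi(x+u)\phi(y+u)\,\d u$. It therefore equals $W_w$. So
\begin{equation}\label{bulk}
B_1(x,y)-W_w(x,y)\to0\qquad\textnormal{as }\max(x,y)\to-\infty .
\end{equation}
Moreover $\Phi(-\infty)=r(0)=1$, and $W_w(x,y)\to\frac12w(0)=\frac12$ as $y-x\to\infty$. By \eqref{lam}, $F(x,y)\to0$ when $y\to-\infty$ and $y-x\to\infty$. For $x<0<y$, on the other hand, $F(x,y)=1-\Phi(x)+\lambda\Phi(x)$, which tends to $\lambda$ as $x\to-\infty$.

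Let $p_M$ be the uniform density on $[-2M,-M]$ and let $f$ be the uniform density on $[0,1]$. In finite volume $\sigma=1$ on $[0,1]$. The inequality $(\E\langle p_M,\sigma\rangle)^2\leq\E\langle p_M,\sigma\rangle^2$ thus gives, as $L\to\infty$,
\[
F(p_M,f)^2\leq2\iint_{x<y}F(x,y)p_M(x)p_M(y)\,\d x\,\d y .
\]
Letting $M\to\infty$ yields $\lambda^2\leq0$. So $B_1$ has property (P). By \eqref{bulk}, $W_w$ is a weak limit of translates of $B_1$, and it has property (P) as well.
\end{proof}

\subsection*{Passage to general symbols}

\begin{proof}[Proof of Theorem \ref{thmH}]
A change of $\gamma$ translates $\phi$. We therefore normalise every function of the form \eqref{r} by $\gamma=-c$, that is by $r(1)=1$. Integration by parts in \eqref{r} gives
\begin{equation}\label{rb}
\ln|r(1+\im y)|=-3cy^2-\frac1\pi\int_{(0,\infty)}\Theta_y(k)\,\d\big(-\ln w(k)\big),
\end{equation}
where $\Theta_y(k):=\arctan k-\frac12\arctan(k+y)-\frac12\arctan(k-y)$. The function $\Theta_y$ vanishes at $0$ and at $\infty$, and its derivative has the sign of $y^2(1+y^2-3k^2)$. So $\Theta_y\geq0$, and $|r|\leq1$ on $1+\im\R$ for all $w\in\cC_0$. For large $|y|$ we also have $\Theta_y\geq\frac12$ on $[1,|y|/2]$, whence $|r(1+\im y)|\leq C\e^{-3cy^2}w(y/2)^{1/(2\pi)}$. This proves the statements about $\phi$.

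Even without the decay hypothesis, $\Phi$ and $W[\Phi]$ are defined as distributions. For $f,g\in C_c^\infty$ we have $\langle f,\Phi\rangle=V_f(0)$ and
\[
W[\Phi](f,g)=\frac12\int_0^\infty\big(V_f'V_g-V_fV_g'\big)\,\d u,\qquad V_f(u):=\frac1{2\pi\im}\int_{1+\im\R}r(z)\hat f(-z)\e^{-uz}\,\frac{\d z}z .
\]
If normalised functions $r_n$ converge pointwise to $r$ on $1+\im\R$, then $\Phi$, $B_4$ and $B_1$ converge weakly, by dominated convergence. Property (P) survives such limits. So does \eqref{Q}: choose $v_0$ with $\langle v_0,\Phi\rangle\neq0$, and apply the $n$-th inequality to $v-\langle v,\Phi_n\rangle v_0/\langle v_0,\Phi_n\rangle$.

We now prove \eqref{Q} when $\kappa=0$, and property (P) for $B_1$ when $\kappa=-1$, for all $c\geq0$ and all $w\in\cC_\kappa$ that satisfy \eqref{logint}. There are three steps.

(i) Let $c=0$ and $\int|\ln w|(1+k^2)^{-1}\d k<\infty$. Take rational $w_n$ from Lemma \ref{lemA}. For these, \eqref{r} is the rational outer function of $w_n$ times a factor $\e^{\gamma_nz}$. So the previous two subsections apply, up to a translation, and $r_n\to r$.

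(ii) Let $c=0$. Define $w_n$ by keeping the function in \eqref{Ck} constant for $k\geq n$. Then $w_n\in\cC_\kappa$ is covered by (i), and $w\leq w_n\leq1$. Dominated convergence gives $r_n\to r$.

(iii) Let $c>0$. Put $\tilde w_n:=1$ for $|k|\leq n$ and $\tilde w_n:=\e^{-3\pi cn^3}n/|k|$ for $|k|>n$, so that $\tilde w_n\in\cC_{-1}$. Each $\cC_\kappa$ is closed under products, because
\[
\frac1{w\tilde w}-1=\frac1{\tilde w}\Big(\frac1w-1\Big)+\Big(\frac1{\tilde w}-1\Big)
\]
and $1/\tilde w$ is non-decreasing for $\kappa\leq0$. So $w\tilde w_n$ is covered by (ii). The bracket in \eqref{r} is asymptotic to $(z-z^3)k^{-4}$ for large $k$. Hence the contribution of $\tilde w_n$ to the exponent tends to $c(z^3-z)$, and again $r_n\to r$.

Under the hypotheses of the theorem, $B_1$ and $B_4$ are smooth. Lemma \ref{lemspin} settles the orthogonal case. By \eqref{Q}, each form $N_I$ built from $B_4$ is non-positive on a hyperplane of $C_c^\infty$. It is therefore Lorentzian, and Theorem \ref{thmS} settles the symplectic case.
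\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
For $\alpha=3$ take $w=1$, $c=\frac13$ and $\gamma=0$. For $1<\alpha<3$ we have $\cos\frac{\pi\alpha}2<0$, so $w(k)=\exp(\frac2\alpha\cos\frac{\pi\alpha}2\,|k|^\alpha)$ is log-concave, lies in $\cC_{-1}$ and satisfies \eqref{logint}. The beta integral, continued analytically from $|\alpha|<1$, gives
\[
\int_0^\infty k^\alpha\Big(\frac z{z^2+k^2}-\frac z{1+k^2}\Big)\d k=\frac{\pi(z^\alpha-z)}{2\cos\frac{\pi\alpha}2}.
\]
So $r(z)=\exp(z^\alpha/\alpha)$ for $c=0$ and $\gamma=1/\alpha$.
\end{proof}

\section{Wiener--Hopf type kernels: proof of Theorems \ref{thmWH} and \ref{thmiff}}\label{secWH}

The assumption $(1+|k|)w\in L^1$ ensures that $W_w\in C^2$. If $B(x,y)=G(y-x)$, then $\rho_1=G'(0)$ and, for $x>0$,
\begin{equation}\label{rho2}
\rho_2(0,x)=G'(0)^2-G'(x)^2+\Big(G(x)-\frac12\delta_{\beta,1}\Big)G''(x).
\end{equation}

\subsection*{The symplectic derived class}

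\begin{proof}[Proof of Theorem \ref{thmWH} for $\beta=4$]
Let $B=\frac12W_w$ with $w\in\cC_1$. Take $v\in C_c^\infty$ with $\int v=0$, and put $p(k):=|\hat v(\im k)|^2$ and $s(k):=w(k)/k$. By \eqref{Ww} and Plancherel's theorem,
\[
N_I(v,v)\leq\frac1{2\pi}\int_0^\infty\big(-s\,p'+s^2p\big)\,\d k .
\]
By \eqref{Ck}, $1/s(k)-k$ is non-decreasing. So $s$ is non-increasing and $-\d s\geq s^2\,\d k$ as measures. Since $s\leq1/k$ and $p=\mathcal O(k^2)$ at $0$, integration by parts gives $\int sp'\,\d k=\int p\,(-\d s)\geq\int s^2p\,\d k$. Thus $N_I\leq0$ on a hyperplane, and Theorem \ref{thmS} applies.

Now let $\kappa>1$. Define $w\in\cC_\kappa$ by $w=1$ on $[0,\delta]$, by $w/(1-w)=\delta^2k^\kappa$ on $(\delta,1]$, and by $w=0$ on $(1,\infty)$. With $C(x):=\int_0^1k^\kappa\cos kx\,\d k$, we have $2\pi G'=\delta+\delta^2C+o(\delta^2)$ locally in $C^1$ as $\delta\downarrow0$. Since $xC'=\cos x-(\kappa+1)C$, formula \eqref{rho2} gives
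\[
4\pi^2\delta^{-3}\rho_2(0,x)\to2C(0)-2C(x)+xC'(x)=\frac2{\kappa+1}+\cos x-(\kappa+3)C(x).
\]
The right side is negative at large odd multiples of $\pi$. So $\frac12W_w$ is not $4$-admissible for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmiff}]
If the conditions hold, then $w\in\cC_0$ and Theorem \ref{thmWH} applies. Conversely, suppose that the process exists. Here $G'(x)=\frac1{2\pi x}\sum_jc_j\sin k_jx$ and $G(x)=\frac14w(0)+\mathcal O(1/x)$. So \eqref{rho2} gives
\[
\rho_2(0,x)-\rho_1^2=\frac{w(0)}{8\pi x}\sum_jc_jk_j\cos k_jx+\mathcal O(x^{-2}),\qquad x\to\infty .
\]
The sum of $\e^{\im k_jx}$ over the points in $[0,L]$ therefore has variance
\[
\rho_1L+2\int_0^L(L-x)\cos(k_jx)\big(\rho_2(0,x)-\rho_1^2\big)\,\d x=\frac{w(0)c_jk_j}{8\pi}L\ln L+\mathcal O(L).
\]
Hence $w(0)c_j\geq0$ for every $j$. If $w(0)<0$, then $\rho_1=\frac1{2\pi}\sum c_jk_j<0$, which is impossible. So all $c_j\geq0$.

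Suppose that $w(0)>1$, and let $0<t<1/w(0)$. Let $n_L$ be the number of points in $[0,L]$, and let $Q_L$ be the operator on $L^2(0,L)$ with kernel $\partial_yW_w$, so that $\|tQ_L\|\leq tw(0)<1$. The Tracy--Widom reduction \cite{TW}, in the form \cite[Proposition 2.2]{BJ}, states that
\[
\big(\E(1-t)^{n_L}\big)^2=\pf(J-tK_4)_{[0,L]}^2=\det(1-tQ_L)\det(1-X_L),
\]
where the entries of the $2\times2$ matrix $X_L$ are, up to sign, the values of the kernel of $(1-tQ_L)^{-1}tB$ at the endpoints. These grow at most polynomially in $L$. By Kac's theorem \cite{Kac}, $L^{-1}\ln\det(1-tQ_L)\to\frac1{2\pi}\int_\R\ln(1-tw)\,\d k$. Jensen's inequality gives $\E(1-t)^{n_L}\geq(1-t)^{\rho_1L}$, so
\[
\frac1{4\pi}\int_\R\ln\big(1-tw(k)\big)\,\d k\geq\rho_1\ln(1-t).
\]
As $t\uparrow1/w(0)<1$, the left side tends to $-\infty$ while the right side stays bounded. Hence $w(0)\leq1$.
\end{proof}

\subsection*{The orthogonal derived class}

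\begin{proof}[Proof of Theorem \ref{thmWH} for $\beta=1$]
If symbols $w_n$ converge to $w$ locally in measure, then $W_{w_n}\to W_w$ weakly. By Proposition \ref{proprat} and Lemma \ref{lemA}, $W_w$ thus has property (P) whenever $w\in\cC_{-1}$ and $\int|\ln w|(1+k^2)^{-1}\d k<\infty$. Every $w\in\cC_{-1}$ is the pointwise limit of the symbols $\max\{w,(1+n|k|)^{-1}\}$ on $k\neq0$, and these are of that kind. Lemma \ref{lemspin} now gives part (2).

For $\kappa>-1$, define $w\in\cC_\kappa$ by $w/(1-w)=\delta k^\kappa$ on $(0,1]$ and by $w=0$ on $(1,\infty)$. As $\delta\downarrow0$, formula \eqref{rho2} gives
\[
2\pi\delta^{-1}\rho_2(0,x)\to\int_0^1k^{\kappa+1}\sin kx\,\d k=\frac{-\cos x+(\kappa+1)C(x)}x,
\]
with $C$ as above. This is negative at large multiples of $2\pi$. So $W_w$ is not $1$-admissible for small $\delta$.
\end{proof}

\section{Comment about necessity}\label{seclast}

Theorems \ref{thmP} and \ref{thmiff} are equivalences, while Theorems \ref{thmS}, \ref{thmWH} and \ref{thmH} give sufficient conditions. The hypothesis of Theorem \ref{thmS} is not necessary for arbitrary kernels. To see this, take $B(x,y)=(y-x)\big(f_1(x)f_1(y)+f_2(x)f_2(y)\big)$, with smooth $f_1,f_2$ of unit $L^2$-norm supported in disjoint intervals. It describes two independent particles, yet $N_I$ has two positive squares when $I$ contains both supports.

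Two questions remain open. One is to describe all admissible Wiener--Hopf symbols. Every non-zero $w\in\cC_{-1}$ has $w(0+)=1$, so our results say nothing about the existence of orthogonal processes with $w(0+)<1$. The other is whether Theorem \ref{thmiff} has an analogue at the edge, that is, whether every convex combination of translates of the symplectic Airy kernel is $4$-admissible.

\appendix
\section{One approximation lemma}\label{app}

Write $\|f\|_*:=\int_0^\infty|f(k)|(1+k^2)^{-1}\,\d k$.

\begin{lem}\label{lemA}
Let $\kappa\in\{0,-1\}$ and $w\in\cC_\kappa$ with $\|\ln w\|_*<\infty$. Then there are rational symbols $w_n\in\cC_\kappa$, positive on $\R$ and $\mathcal O(k^{-10})$ at infinity, such that $\|\ln w_n-\ln w\|_*\to0$. For $\kappa=-1$ one can take $w_n=a_n/(a_n+k)$, where $ka_n(k)$ is even, rational, finite and positive on $\R$, and $a_n'<0$ on $(0,\infty)$.
\end{lem}

\begin{proof}
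Put $p:=(1+k^2)^{-1}$. Let first $\kappa=-1$. The function $a:=kw/(1-w)$ is non-increasing on $(0,\infty)$, with values in $(0,\infty]$. Replacing $a$ by $\min(a,n)$ and using dominated convergence, we may assume that $a$ is bounded, and then $\|\ln a\|_*<\infty$. Since $\ln w=-\ln(1+k/a)$ is a $1$-Lipschitz function of $\ln a$, it suffices to approximate $\ln a$.

Replace $a$ by $a(1/n)/(nk)$ on $(0,1/n)$ and by $a(n)(n/k)^9$ on $(n,\infty)$. The error tends to zero, because monotonicity and integrability give $\ln a(n)=o(n)$. Next smooth $\ln a$ in the variable $\ln k$ with a narrow, even, compactly supported mollifier. Then replace $a$ by $a^{1-\delta}(p^4/k)^\delta$ for a small $\delta>0$. We now have $ka'/a\leq-\delta$ and $ka=p^4P(p)$, with $P$ smooth and positive on $[0,1]$. Finally, approximate $P$ in $C^1[0,1]$ by a polynomial. As $k\,\d/\d k=-2p(1-p)\,\d/\d p$, the inequality $a'<0$ persists.

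For $\kappa=0$, apply the same steps to $w$ itself. Multiply $w$ by $1-\delta$, make it constant near $0$ and equal to $w(n)(n/k)^{10}$ for $k>n$, mollify, and replace it by $w^{1-\delta}p^{5\delta}$. Then $w=p^5P(p)<1$, with $P$ smooth and positive on $[0,1]$, and $\d\ln w/\d p\geq5\delta$. Both $w<1$ and monotonicity persist when $P$ is replaced by a polynomial that is close in $C^1[0,1]$.
\end{proof}

\end{document}
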